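\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\co}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sch}{\mathcal S}
\newcommand{\gr}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\CH}{\widehat{\mathrm{CH}}}
\newcommand{\hC}{\widehat C}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{bigtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}

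\begin{document}
\title[Pullbacks of arithmetic cycles via divisors]{Pullbacks of arithmetic special cycles by reduction to divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard computed the pullback of an arithmetic special cycle from a compact orthogonal Shimura variety to a smaller one, using logarithmic expansions of Green currents on the deformation to the normal bundle. We give a proof that needs neither the expansions nor the deformation. Special cycles are pushforwards, from finite \'etale covers, of transverse intersections of special divisors, and so the only improper pullback to be computed is that of a hermitian line bundle.
\end{abstract}

\maketitle

\section{Introduction}

Kudla's special cycles \cite{Kud97} on an orthogonal Shimura variety $M$ were equipped with Green currents by Garcia and Sankaran \cite{GS}, and so define classes in the arithmetic Chow ring of Gillet and Soul\'e. Howard \cite{How} proved that the pullback of such a class to a smaller orthogonal Shimura variety $M_0$ is an explicit sum of classes of the same kind. This paper gives a simpler proof of his theorem.

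The difficulty is that a special cycle usually meets $M_0$ in excess dimension, in which case its Green current cannot be restricted. Howard uses Hu's specialization of Green currents to the normal bundle \cite{Hu}. He must then find logarithmic expansions of the currents, prove that they are compatible with star products, and control the singularities of auxiliary forms on iterated blow-ups. As he points out, none of this is needed for divisors, since a hermitian line bundle can be pulled back along any morphism.

We show that the general case reduces to the case of divisors. If the divisors of two vectors of given lengths meet, the Cauchy-Schwarz inequality bounds their inner product, and a congruence to a large modulus then determines it. Thus a special cycle whose Schwartz function has small support is \emph{equal} to a transverse intersection of smooth special divisors. Every special cycle of nonsingular index is a combination of pushforwards of these from finite \'etale covers, and pullback respects both products and such pushforwards. The analysis that remains consists of Stokes' theorem and the rescaling of a Gaussian integral.

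\subsection{Statement of the main result}

Let $F$ be a totally real field with a chosen embedding $\sigma:F\to\R$. Let $(V,Q)$ be an anisotropic quadratic space over $F$, of signature $(n,2)$ at $\sigma$ and positive definite at the other real places. Let $G$ be the restriction of scalars to $\Q$ of $\mathrm{SO}(V)$ or $\mathrm{GSpin}(V)$. A sufficiently small compact open subgroup $K\subset G(\A_f)$ determines a smooth projective Shimura variety $M$ over $F$.

Write $\widehat V=V\otimes_\Q\A_f$, and let $\Sch(\widehat V^d)$ be the group of $\Z$-valued Schwartz functions on $\widehat V^d$. To a matrix $T\in\Sym_d(F)$, a positive definite $v\in\Sym_d(\R)$, and a $K$-fixed $\varphi\in\Sch(\widehat V^d)$ there is attached a class
\[
\hC_M(T,v,\varphi)\in\CH^d(M),
\]
whose definition is recalled in \S\ref{ss:classes}.

Suppose that $V=V_0\oplus W$ is an orthogonal decomposition, with $W$ totally positive definite and $\dim V_0\ge3$. Let $G_0\subset G$ be the group attached to $V_0$. A compact open subgroup $K_0\subset G_0(\A_f)\cap K$ gives a Shimura variety $M_0$ and a finite morphism $i_0:M_0\to M$.

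\begin{bigtheorem}[Howard]\label{thm:A}
Let $d\ge1$, and let $\varphi=\varphi_0\otimes\psi$ be $K$-fixed, where $\varphi_0\in\Sch(\widehat V_0^d)$ is $K_0$-fixed and $\psi\in\Sch(\widehat W^d)$. For every $T\in\Sym_d(F)$ and every positive definite $v\in\Sym_d(\R)$,
\[
i_0^*\hC_M(T,v,\varphi)=\sum_{\substack{T_0\in\Sym_d(F),\ y\in W^d\\T_0+T(y)=T}}\psi(y)\cdot\hC_{M_0}(T_0,v,\varphi_0)
\]
in $\CH^d(M_0)$, where $T(y)$ is the moment matrix of $y$.
\end{bigtheorem}

\begin{remark}
As in \cite{How}, the equality holds with integer coefficients on the canonical model over $F$, and $T$ may be singular. The sum is infinite, and its meaning is recalled in \S\ref{ss:pullback}. We do not need the hypothesis of \cite{How} that $i_0$ is a closed immersion.
\end{remark}

\subsection{Outline of the paper}

In \S\ref{s:chow} we list the standard properties of arithmetic Chow groups that we use. In \S\ref{s:green} we write the Green form of Garcia-Sankaran as the integral of a one-form on the cone of positive definite matrices, and prove a star product formula for divisors.

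The theorem is proved in \S\ref{s:ortho}. Both sides vary with $v$ by the same smooth form, so we may take $v$ to be the identity. We then shrink the support of $\varphi$ and change basis until the cycle is an intersection of $d$ divisors, each of which either is transverse to $M_0$ or contains it. It remains to pull back these divisors and multiply.

Several ingredients come from earlier work. Product and pullback formulas without Green currents are due to Yuan-Zhang-Zhang \cite{YZZ} and Kudla \cite{Kud21}. Kudla passes to finite covers to make special cycles regularly embedded, and then computes an excess bundle. Howard and Madapusi \cite{HM} treat special cycles as open and closed pieces of intersections of special divisors. Our one-form repackages the transgression forms of \cite{GS}, and Proposition \ref{prop:star} is a variant of Theorem 2.16 of that paper. Proposition \ref{prop:adjunction} is an adjunction formula of the kind found in \cite{BHY} and \cite{AGHMP}. The use of the flat connection to control its field of definition follows Lemma 4.5.3 of \cite{How}.

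What we add is the reduction to complete intersections adapted to $M_0$, together with the separate treatment of $v$ that lets the Green currents pass through this reduction. From \cite{How} we use only definitions.

\section{Arithmetic Chow groups}\label{s:chow}

\subsection{Products and pullbacks}\label{ss:chow}

Let $X$ be a smooth projective variety over $F$, and form $X(\C)$ using $\sigma$. We write $\equiv$ for equality of currents modulo $\mathrm{Im}(\partial)+\mathrm{Im}(\bar\partial)$. A class in $\CH^d(X)$ is represented by a codimension $d$ cycle $Z$ and a real $(d-1,d-1)$-current $\gr$, taken modulo $\equiv$, whose \emph{curvature} $dd^c\gr+\delta_Z$ is smooth. For a smooth form $\eta$ we put $a(\eta)=(0,\eta)$. One also requires $\gr$ to have a symmetry under complex conjugation. Dropping this requirement enlarges the group without adding relations, so we ignore it.

The following facts are in \cite{GiS}; see also Chapters II and III of \cite{Sou}.
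\begin{enumerate}
\item The groups $\CH^d(X)$ form a commutative ring, contravariant in $X$. If $\beta$ has curvature $\omega$, then $a(\eta)\cdot\beta=a(\eta\wedge\omega)$. The group $\CH^1(X)$ is the group of hermitian line bundles on $X$.
\item If $Z_1,\ldots,Z_k$ are smooth divisors meeting transversely, with Green functions $\gr_j$ of curvature $\omega_j$, then $\prod_j(Z_j,\gr_j)$ is represented by $Z_1\cap\cdots\cap Z_k$ and
\begin{equation}\label{star}
\gr_1\star\cdots\star\gr_k=\sum_{j=1}^k\delta_{Z_1\cap\cdots\cap Z_{j-1}}\wedge\gr_j\wedge\omega_{j+1}\wedge\cdots\wedge\omega_k .
\end{equation}
Modulo $\equiv$, this current does not depend on the order of the factors.
\item Let $f:X_0\to X$ be a morphism of smooth projective varieties. If $f^{-1}(Z)$ has the expected codimension and $\gr$ is of logarithmic type, then $f^*(Z,\gr)=(f^*Z,f^*\gr)$. If $Z$ misses $f(X_0)$, it is enough that $\gr$ be smooth near $f(X_0)$.
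\item A $(p,p)$-current is $\equiv0$ if and only if it vanishes on all closed smooth forms of complementary type. In particular, $\equiv$ is preserved by weak limits.
\end{enumerate}
The last assertion of (3) follows from Theorem 1.2.2 of \cite{GiS}. So does (4): a current vanishing on closed forms is $dd^c$-closed, hence is $\equiv$ to a harmonic form, which must be zero.

\subsection{Finite \'etale covers}\label{ss:etale}

A finite \'etale morphism $\pi:X'\to X$ induces a pushforward $\pi_*(Z,\gr)=(\pi_*Z,\pi_*\gr)$, which satisfies the projection formula \cite{GiS}. On the complex fiber it is summation over the sheets.

This pushforward commutes with base change by a finite morphism $f:X_0\to X$ of smooth projective varieties. Indeed, by the moving lemma a class on $X'$ has a representative $(Z,\gr)$ such that the preimage of $Z$ in $X_0\times_XX'$ has the expected codimension and $\gr$ is of logarithmic type. Both pullbacks are then computed by \S\ref{ss:chow}(3), and they commute with summation over the sheets.

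\section{Green currents of Garcia-Sankaran}\label{s:green}

\subsection{Construction of Green forms}\label{ss:forms}

Let $(L,h)$ be a hermitian holomorphic line bundle on a complex manifold. Denote the dual metric also by $h$, and let $\Omega$ be the Chern form of $L^\vee$. In a smooth local unitary frame, a holomorphic section $s$ of $L^\vee$ is a function $f(s)$ with $|f(s)|^2=h(s)$, and its covariant derivative is a $(1,0)$-form $\xi(s)$. Both are linear in $s$. For $u>0$ set
\begin{gather*}
\nu(s,u)=e^{-2\pi uh(s)},\qquad
\omega(s,u)=\nu(s,u)\big(\Omega+iu\,\xi(s)\wedge\overline{\xi(s)}\big),\\
\gr(s,u)=\int_u^\infty\nu(s,t)\,\frac{dt}t=E_1(2\pi uh(s)).
\end{gather*}
Here $E_1(t)+\log t$ is an entire function, whose value at $0$ is minus Euler's constant $\gamma$. By the Poincar\'e-Lelong formula, $\gr(s,u)$ is a Green function for $\mathrm{div}(s)$ with curvature $\omega(s,u)$. Hence $\omega(s,u)$ is closed and
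\begin{equation}\label{transgression}
u\,\partial_u\,\omega(s,u)=-dd^c\nu(s,u).
\end{equation}
These last two statements also hold, trivially, when $s=0$.

Now let $s=(s_1,\ldots,s_d)$ be a tuple of sections. Let $\PP_d\subset\Sym_d(\R)$ be the cone of positive definite matrices, with exterior derivative $d_v$. For $v\in\PP_d$ put
\[
R(s,v)=\sum_{j,k}v_{jk}f(s_j)\overline{f(s_k)},\qquad
B(s,v)=i\sum_{j,k}v_{jk}\,\xi(s_j)\wedge\overline{\xi(s_k)},
\]
and $\omega_{[m]}=e^{-2\pi R}\sum_{l=0}^m\Omega^{m-l}B^l/l!$, understood to be zero for $m<0$. Define
\begin{gather*}
\omega(s,v)=\omega_{[d]},\qquad
\theta(s)=\omega_{[d-1]}\,d_v\log\det v-\omega_{[d-2]}\wedge d_vB,\\
\gr(s,v)=\int_{\{uv\,:\,1\le u<\infty\}}\theta(s).
\end{gather*}
Thus $\theta(s)$ is a one-form on $\PP_d$ with values in smooth $(d-1,d-1)$-forms, and $\gr(s,v)$ is smooth away from the common zeros of the $s_j$. For $v\in\PP_d$, let $v'$ be its upper left block of size $d-1$, and put
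\[
c(v)=\log(\det v/\det v').
\]
When $d=1$ we take $\det v'=1$; the empty tuple has $\omega=1$ and $\theta=0$.

\begin{lemma}\label{lem:forms}
These forms have the following properties.
\begin{enumerate}
\item They are invariant under $(s,v)\mapsto(s\alpha,\alpha^{-1}v\,{}^t\alpha^{-1})$ for $\alpha\in\GL_d(\R)$.
\item On the diagonal matrices $v=\diag(u_1,\ldots,u_d)$, we have $\omega(s,v)=\bigwedge_j\omega(s_j,u_j)$ and
\[
\theta(s)=\sum_j\theta_j\,\frac{du_j}{u_j},\qquad
\theta_j=\nu(s_j,u_j)\bigwedge_{k\ne j}\omega(s_k,u_k).
\]
\item If $s=(s',0)$, then $\omega(s,v)=\omega(s',v')\wedge\Omega$ and
\[
\theta(s)=\theta(s')\wedge\Omega+\omega(s',v')\,d_vc .
\]
\item If $s=(s',0)$ and the components of $s'$ have no common zero, then
\[
\gr(s,v)=\gr(s',v')\wedge\Omega+dd^c\int_1^\infty\gr(s',uv')\,\frac{du}u .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $R$, $B$, and $d_v\log\det v$ are invariant.

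For (2), write $B=\sum B_j$ with $B_j=iu_j\xi(s_j)\wedge\overline{\xi(s_j)}$, so that $d_vB=\sum B_j\,du_j/u_j$. As $B_j^2=0$, the form $B^l/l!$ is the $l$-th elementary symmetric function of the $B_k$. Subtracting $B_jB^{l-1}/(l-1)!$ gives that of the $B_k$ with $k\neq j$. Both formulas follow.

In (3), $R$ and $B$ depend only on $(s',v')$. We have $B^d=0$, while $B^{d-1}$ is $\det v'$ times a form independent of $v$. Hence, for $d\ge2$,
\[
\frac{B^{d-1}}{(d-1)!}\,d_v\log\det v'=\frac{B^{d-2}}{(d-2)!}\wedge d_vB .
\]
Now substitute $\omega_{[m]}=\omega_{[m-1]}\wedge\Omega+e^{-2\pi R}B^m/m!$ into the definitions. The case $d=1$ is immediate.

For (4), integrate (3) along the ray, on which $d_vc=du/u$. Integrating \eqref{transgression} along the ray, with the help of (1) and (2), gives $\omega(s',uv')=dd^c\gr(s',uv')$.
\end{proof}

By (1) and (2), if $v=\alpha\,{}^t\alpha$ then $\omega(s,v)$ and $\gr(s,v)$ are the Garcia-Sankaran forms denoted $\omega^\circ(s\alpha)$ and $\gr^\circ(s\alpha)$ in \S3.1 of \cite{How}.

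\subsection{The star product formula}

\begin{proposition}\label{prop:star}
Let $Z_1,\ldots,Z_d$ be smooth, possibly empty, divisors meeting transversely on a smooth projective variety $X$. Let $\nu_j(u)$ be smooth functions on $X(\C)$, depending smoothly on $u\ge1$, such that $\gr_j(u)=\int_u^\infty\nu_j(t)\,dt/t$ is a Green function for $Z_j$. Denote its curvature by $\omega_j(u)$. Assume that near each point there are constants $C,\epsilon>0$ with
\begin{equation}\label{gaussian}
|\nu_j(u)|+u^{-1}|\omega_j(u)|\le Ce^{-\epsilon u|z_j|^2},
\end{equation}
where $z_j$ is a local equation for $Z_j$, or $z_j=1$ if the point is not on $Z_j$. Then
\[
\gr_1(1)\star\cdots\star\gr_d(1)\equiv\int_1^\infty\sum_j\nu_j(u)\bigwedge_{k\ne j}\omega_k(u)\,\frac{du}u .
\]
\end{proposition}

\begin{proof}
Fix a closed test form $\eta$, and let $\Phi(u_1,\ldots,u_d)$ be the value on $\eta$ of $\gr_1(u_1)\star\cdots\star\gr_d(u_d)$. Putting the $j$-th factor first in \eqref{star} shows that
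\[
u_j\frac{\partial\Phi}{\partial u_j}=-\int_{X(\C)}\nu_j(u_j)\bigwedge_{k\ne j}\omega_k(u_k)\wedge\eta .
\]
These partial derivatives are continuous, so $\Phi(1,\ldots,1)-\Phi(U,\ldots,U)$ is the value on $\eta$ of the asserted integral, truncated at $u=U$.

It remains to let $U\to\infty$. We work near a point of $Z_1\cap\cdots\cap Z_d$, where the $z_j$ are part of a coordinate system. At other points the same estimates apply, except that any factor with $z_j=1$ is exponentially small. By \eqref{gaussian} the integrand is bounded by a multiple of $u^{d-1}e^{-\epsilon u\sum|z_k|^2}$, so it has $L^1$-norm $O(1/u)$ and the integral converges. On $Z_1\cap\cdots\cap Z_{j-1}$, the $j$-th term of \eqref{star} is bounded by a multiple of
\[
U^{d-j}\,E_1(\epsilon U|z_j|^2)\prod_{k>j}e^{-\epsilon U|z_k|^2}.
\]
Rescaling the $d-j+1$ variables $z_j,\ldots,z_d$ by $U^{-1/2}$ shows that this term has mass $O(1/U)$. Thus $\Phi(U,\ldots,U)\to0$, and \S\ref{ss:chow}(4) completes the proof.
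\end{proof}

\section{Orthogonal Shimura varieties}\label{s:ortho}

\subsection{The hermitian symmetric domain}\label{ss:domain}

Let $V$ be as in the introduction, with bilinear form $[x,x']=Q(x+x')-Q(x)-Q(x')$, and put $V_\sigma=V\otimes_{F,\sigma}\R$. The domain $\DD$ consists of the isotropic lines $\C z\subset V_\sigma\otimes\C$ with $[z,\bar z]<0$. Its tautological line bundle $L$ has the metric $h(z)=-[z,\bar z]/2$.

A vector $x\in V_\sigma$ gives a section $s(x)=[\,\cdot\,,x]$ of $L^\vee$. We write $x$ in place of $s(x)$ in the forms of \S\ref{ss:forms}. For a tuple $x\in V^d$, let $\DD(x)$ be the common zero locus of the $s(x_j)$. If the $x_j$ are linearly independent, these sections have independent differentials along $\DD(x)$.

The moment matrix of $x$ is $T(x)=\frac12([x_j,x_k])$. We write $T\ge0$ if $T$ is positive semi-definite at every real place of $F$. Then
\begin{equation}\label{nonempty}
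\DD(x)\neq\emptyset\quad\Longrightarrow\quad T(x)\ge0 .
\end{equation}

All series below run over tuples $x$ in a lattice of $V^d$ with the values $Q(x_j)$ fixed. At each point of $\DD$ the quadratic form $Q+h$ on $V_\sigma$ is positive definite, as is $Q$ at the other real places. So, on compact subsets of $\DD\times\PP_d$, all but finitely many such $x$ satisfy
\begin{equation}\label{decay}
R(x,v)\ge\epsilon\|x\|^2
\end{equation}
for some $\epsilon>0$ and a fixed norm on $V^d\otimes_\Q\R$. The smooth forms of \S\ref{ss:forms} at $(x,uv)$, and their derivatives, are bounded by polynomials in $u$ and $\|x\|$ times $e^{-2\pi uR(x,v)}$. Therefore, once finitely many terms are removed, each series converges absolutely with all derivatives on a given compact set, and its sum decays exponentially in $u$. This justifies all rearrangements and termwise operations below.

\subsection{Canonical models}\label{ss:models}

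The variety $M$ has complex points
\[
M(\C)=G(\Q)\backslash\DD\times G(\A_f)/K .
\]
We take ``sufficiently small'' to mean neat. Thus an element of $G(\Q)\cap gKg^{-1}$ that fixes a point of $\DD$ acts trivially on $V$. The maps that change the level, and right translations by $G(\A_f)$, are defined over $F$.

By the theory of automorphic vector bundles (\cite{Har}, and Chapter III of \cite{Mil}), the bundles $L\subset V_\sigma\otimes\co_\DD$, the pairing $[\cdot,\cdot]$, and the constant connection descend to bundles $L_M\subset V_M$, a pairing, and a connection $\nabla$ on $M$. These are defined over $F$ and are functorial in the Shimura datum, the level, and the representation. In particular, there is an orthogonal decomposition over $F$
\begin{equation}\label{splitting}
i_0^*V_M=V_{M_0}\oplus(W\otimes_F\co_{M_0}),\qquad i_0^*L_M=L_{M_0}\subset V_{M_0}.
\end{equation}

Let $\varphi\in\Sch(\widehat V^d)$ be $K$-fixed, and let $\Psi(x)$ be a form or cycle on $\DD$ depending equivariantly on $x\in V^d$. We write $\sum_x\varphi(x)\Psi(x)$ for the form or cycle on $M(\C)$ whose pullback to $\DD\times\{g\}$ is $\sum_x\varphi(g^{-1}x)\Psi(x)$. Summing $\DD(x)$, $\omega(x,v)$, $\theta(x)$, and $\gr(x,v)$ in this way over all $x$ with $T(x)=T$ defines
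\[
Z(T,\varphi),\qquad\omega(T,v,\varphi),\qquad\theta(T,\varphi),\qquad\gr(T,v,\varphi).
\]
We use the last of these only when $T$ is nonsingular or $T\not\ge0$. In the second case it is smooth, by \eqref{nonempty}. The cycle $Z(T,\varphi)$ is algebraic and defined over $F$ \cite{Kud97}. A subscript $M$ or $M_0$ will indicate the variety when necessary.

\subsection{Arithmetic cycle classes}\label{ss:classes}

If $T$ is nonsingular, then $\gr(T,v,\varphi)$ is a Green current for $Z(T,\varphi)$ with curvature $\omega(T,v,\varphi)$, by Proposition 2.2 and \S4.3 of \cite{GS}. One sets
\[
\hC(T,v,\varphi)=\big(Z(T,\varphi),\gr(T,v,\varphi)\big).
\]
For $d=0$ this is to be read as the integer $\varphi(0)$. Define
\[
\lambda=\widehat c_1(L_M^\vee,h)-a\big(\log(2\pi e^\gamma)\big)\in\CH^1(M).
\]
Suppose that $T=\diag(S,0_k)$ with $S$ nonsingular of size $r=d-k<d$. Let $v_S$ be the upper left block of $v$ of size $r$, and let $\varphi_S(x)=\varphi(x,0)$ for $x\in\widehat V^r$. One sets
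\begin{equation}\label{singular}
\hC(T,v,\varphi)=\hC(S,v_S,\varphi_S)\cdot\Big(\lambda^k-a\Big(\log\frac{\det v}{\det v_S}\cdot\Omega^{k-1}\Big)\Big).
\end{equation}
The definition is extended to all $T$ by requiring invariance under the \emph{changes of basis}
\[
(T,v,\varphi)\mapsto\big({}^t\alpha T\alpha,\ \alpha^{-1}v\,{}^t\alpha^{-1},\ \varphi(\,\cdot\,\alpha^{-1})\big),\qquad\alpha\in\GL_d(F),
\]
where $\alpha$ acts on $v$ through $\sigma$. This is consistent. A change of basis preserving the shape of $T$ in \eqref{singular} is block triangular and multiplies $\det v/\det v_S$ by $\sigma(b)^2$ for some $b\in F^\times$, and $a(\log\sigma(b)^2)$ is principal. These are the classes of Proposition 4.3.5 of \cite{How}, where $\lambda$ is called $\widehat\omega^{-1}$.

Since $V$ is anisotropic, a tuple with moment matrix $\diag(T',0)$ has last component zero. From the definition and Lemma \ref{lem:forms}(3),(4), we see that $\hC(T,v,\varphi)$ always has curvature $\omega(T,v,\varphi)$, and that
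\begin{equation}\label{empty}
\hC(T,v,\varphi)=a\big(\gr(T,v,\varphi)\big)\qquad\text{if }T\not\ge0 .
\end{equation}
Moreover, for any $T'\in\Sym_{d-1}(F)$, and with $\varphi'(x)=\varphi(x,0)$,
\begin{equation}\label{recursion}
\hC(\diag(T',0),v,\varphi)=\hC(T',v',\varphi')\cdot\big(\lambda-a(c(v))\big).
\end{equation}
This follows from \eqref{singular}, because $a(\eta)\cdot a(b)=0$ for a constant $b$.

\begin{proposition}\label{prop:variation}
Let $v,w\in\PP_d$, and let $\int_v^w$ denote integration along the segment from $v$ to $w$.
\begin{enumerate}
\item If $T$ is nonsingular or $T\not\ge0$, then
\[
\gr(T,v,\varphi)-\gr(T,w,\varphi)\equiv\int_v^w\theta(T,\varphi).
\]
\item For every $T$,
\[
\hC(T,v,\varphi)-\hC(T,w,\varphi)=a\Big(\int_v^w\theta(T,\varphi)\Big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\alpha\in\GL_d(\R)$ so that $v$ and $w$ both lie in the convex cone of matrices $\alpha\diag(u_1,\ldots,u_d)\,{}^t\alpha$. Fix a closed test form $\eta$, and consider the one-form $\vartheta=\int_{M(\C)}\theta(T,\varphi)\wedge\eta$ on this cone. Apply Lemma \ref{lem:forms}(2) to $x\alpha$, abbreviating its factors to $\nu_j$ and $\omega_j$. For $j\neq k$, \eqref{transgression} gives
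\[
u_j\frac{\partial\theta_k}{\partial u_j}-u_k\frac{\partial\theta_j}{\partial u_k}
=(\nu_j\,dd^c\nu_k-\nu_k\,dd^c\nu_j)\wedge\bigwedge_{l\ne j,k}\omega_l .
\]
The $\omega_l$ are closed, and
\[
\nu_j\,\partial\bar\partial\nu_k-\nu_k\,\partial\bar\partial\nu_j=\partial(\nu_j\bar\partial\nu_k)+\bar\partial(\nu_k\partial\nu_j).
\]
Summing over $x$ shows that $\vartheta$ is closed. Hence, for $U\ge1$,
\begin{equation}\label{stokes}
\int_v^{Uv}\vartheta-\int_w^{Uw}\vartheta=\int_v^w\vartheta-\int_{Uv}^{Uw}\vartheta .
\end{equation}

We claim that on the segment from $Uv$ to $Uw$, the coefficient of $du_j/u_j$ in $\theta(T,\varphi)$ has $L^1$-norm $O(1/U)$. By \eqref{decay} it suffices to treat a single $x$ near a single point of $\DD$. If the point is not on $\DD(x)$, the term is exponentially small. Otherwise $T\ge0$, so $T$ is nonsingular, and the $s(x_j)$ give coordinates $z_1,\ldots,z_d$. The term is then bounded by a multiple of $U^{d-1}e^{-\epsilon U\sum|z_j|^2}$, which proves the claim. So as $U\to\infty$ the last integral in \eqref{stokes} tends to zero, and the left side tends to the value of $\gr(T,v,\varphi)-\gr(T,w,\varphi)$ on $\eta$. This proves (1), and also (2) for nonsingular $T$.

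For singular $T$ we use induction on $d$, and may assume $T=\diag(T',0)$. By induction, the class $\kappa$ of the curvature $\omega(T',v',\varphi')$ modulo $\equiv$ does not depend on $v'$. By \eqref{recursion} and induction, the left side of (2) is
\[
a\Big(\int_{v'}^{w'}\theta(T',\varphi')\wedge\Omega+\big(c(w)-c(v)\big)\kappa\Big).
\]
This is the right side of (2), by Lemma \ref{lem:forms}(3).
\end{proof}

\subsection{The pullback formula}\label{ss:pullback}

Write a vector or tuple $x$ as $x^0+y$ according to the decomposition $V=V_0\oplus W$. For $y\in W^d$, define the $K_0$-fixed function $\varphi_y(x^0)=\varphi(x^0+y)$ on $\widehat V_0^d$. Theorem \ref{thm:A} is the case $\varphi=\varphi_0\otimes\psi$ of the following statement.

\begin{theorem}\label{thm:main}
For all $T$ and $v$, and every $K$-fixed $\varphi\in\Sch(\widehat V^d)$,
\begin{equation}\label{main}
i_0^*\hC_M(T,v,\varphi)=\sum_{y\in W^d}\hC_{M_0}(T-T(y),v,\varphi_y).
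\end{equation}
\end{theorem}

Let $\DD_0\subset\DD$ be the domain of $V_0$. The section $s(x)$ restricts on $\DD_0$ to $s(x^0)$. So $\theta(x)$ restricts to $\theta(x^0)$, and $\gr(x,v)$ restricts to $\gr(x^0,v)$ wherever it is defined.

Only finitely many $y$ with $\varphi_y\ne0$ satisfy $T-T(y)\ge0$. The other terms of \eqref{main} are given by \eqref{empty}. As in \cite{How}, they are added as forms, before passing to the arithmetic Chow group. Their sum is
\begin{equation}\label{tail}
a\Big(\sum_{T(x)=T,\ T(x^0)\not\ge0}\varphi(x)\,\gr(x^0,v)\Big).
\end{equation}
Here the notation of \S\ref{ss:models} is used on $M_0$, with $x\in V^d$ and $g\in G_0(\A_f)$, and the series converges by \eqref{decay}.

Let $\Delta(T,v,\varphi)$ be the left side of \eqref{main} minus the right side. It is additive in $\varphi$ and invariant under changes of basis. Call $x\in V^d$ \emph{incident} for $(T,\varphi)$ if
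\[
T(x)=T,\qquad T(x^0)\ge0,\qquad x\in G_0(\A_f)\cdot\supp\varphi .
\]
This notion does not involve the level.

\begin{lemma}\label{lem:first}
The class $\Delta(T,v,\varphi)$ has the following properties.
\begin{enumerate}
\item It does not depend on $v$.
\item If it vanishes for all nonsingular $T$ of all sizes, it vanishes for all $T$.
\item It vanishes if $T$ is nonsingular and no tuple is incident.
\end{enumerate}
\end{lemma}

\begin{proof}
Restricting term by term gives
\[
i_0^*\theta_M(T,\varphi)=\sum_y\theta_{M_0}(T-T(y),\varphi_y).
\]
So (1) follows from Proposition \ref{prop:variation}, using its first part for the terms in \eqref{tail} and its second part for the rest.

For (2), we may assume $T=\diag(T',0)$. By anisotropy only tuples $y=(y',0)$ contribute to \eqref{main}. Apply Lemma \ref{lem:forms}(4) to \eqref{tail} and apply \eqref{recursion} to the other terms. This gives
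\[
\Delta(T,v,\varphi)=\Delta(T',v',\varphi')\cdot\big(i_0^*\lambda-a(c(v))\big),
\]
where the first factor is zero if $d=1$. Now use induction on $d$.

In (3), the terms of \eqref{main} with $T-T(y)\ge0$ are defined by empty sums. By \eqref{nonempty}, $Z(T,\varphi)$ misses $i_0(M_0)$ and its Green current is smooth near $i_0(M_0)$. So the left side of \eqref{main} is also \eqref{tail}.
\end{proof}

\subsection{Passage to small cosets}

Let $\Lambda\subset\widehat V$ be a $K$-stable $\widehat\Z$-lattice such that $\varphi$ is invariant under translation by $\Lambda^d$. Such lattices exist because $K$ is compact. For a coset $\mu=\mu_1\times\cdots\times\mu_d$ of $\Lambda^d$, let $\one_\mu$ be its characteristic function and let $K_\mu\subset K$ be its stabilizer. We form $\Delta(T,v,\one_\mu)$ using the Shimura varieties $M_{0,\mu}\to M_\mu$ of levels $K_0\cap K_\mu$ and $K_\mu$.

\begin{lemma}\label{lem:level}
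If $\Delta(T,v,\one_\mu)=0$ for every coset $\mu\subset\supp\varphi$, then $\Delta(T,v,\varphi)=0$.
\end{lemma}

\begin{proof}
By additivity we may assume that $\varphi=\sum_{k\in K/K_\mu}\one_{k\mu}$. The fiber of the finite \'etale map $\pi:M_\mu\to M$ over $[z,g]$ consists of the points $[z,gk]$ with $k\in K/K_\mu$. These are distinct, by neatness and because elements of $K$ acting trivially on $\widehat V$ lie in $K_\mu$. Summation over the sheets therefore turns the weight $\one_\mu(g^{-1}x)$ into $\varphi(g^{-1}x)$. Using the projection formula when $T$ is singular, we obtain
\[
\pi_*\hC_{M_\mu}(T,v,\one_\mu)=\hC_M(T,v,\varphi).
\]

Let $\mu'=k\mu$ run over representatives for the $K_0$-orbits in $K\mu$, and let $\pi_{\mu'}:M_{0,\mu'}\to M_0$ be the projection. The same argument shows that the pushforwards by the $\pi_{\mu'}$ of the right sides of \eqref{main} for the $\one_{\mu'}$ add up to the right side for $\varphi$. For the terms \eqref{tail} this is an equality of forms.

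Right translation by $k$ is an isomorphism $M_{\mu'}\to M_\mu$ over $M$, which matches the classes attached to $\one_{\mu'}$ and $\one_\mu$. The resulting map
\[
\bigsqcup_{\mu'}M_{0,\mu'}\longrightarrow M_0\times_MM_\mu
\]
of finite \'etale covers of $M_0$ is an isomorphism, since it identifies the fibers of both sides with $K\mu$. By the base change property of \S\ref{ss:etale},
\[
\Delta(T,v,\varphi)=\sum_{\mu'}\pi_{\mu'*}\Delta(T,v,\one_{\mu'}).\qedhere
\]
\end{proof}

Write $t_1,\ldots,t_d$ for the diagonal entries of $T$.

\begin{lemma}\label{lem:small}
For all large integers $N$ the following holds. Let $\mu\subset\supp\varphi$ be a coset of $(N\Lambda)^d$, and suppose that there is an incident tuple $x^*$ for $(T,\one_\mu)$. Let $y^*$ be its $W$-component.
\begin{enumerate}
\item Let $g\in G(\A_f)$, and let $x\in V\cap g\mu_j$ and $x'\in V\cap g\mu_k$ satisfy $Q(x)=t_j$ and $Q(x')=t_k$. If $\DD(x)$ meets $\DD(x')$, then $[x,x']=2T_{jk}$.
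\item Let $g\in G_0(\A_f)$, and let $x=x^0+y\in V\cap g\mu_j$ satisfy $Q(x)=t_j$. If $Q(x^0)\ge0$, then $y=y_j^*$.
\end{enumerate}
In particular, all incident tuples for $(T,\one_\mu)$ have $W$-component $y^*$.
\end{lemma}

\begin{proof}
Some $G_0(\A_f)$-translate of $x^*$ lies in $\mu$, and it has moment matrix $T$ and $W$-component $y^*$. Compare it with $g^{-1}x$ and $g^{-1}x'$. As $\supp\varphi$ is compact, we find that
\[
[x,x']-2T_{jk}\in N\mathfrak a\quad\text{in (1)},\qquad y-y_j^*\in N\mathfrak b\quad\text{in (2)},
\]
for lattices $\mathfrak a\subset F$ and $\mathfrak b\subset W$ depending only on $\varphi$ and $\Lambda$.

Both differences are bounded at every real place in terms of $T$ alone. In (1) this is the Cauchy-Schwarz inequality, which applies because $T\ge0$ and, by \eqref{nonempty}, $T(x,x')\ge0$. In (2) it holds because $W$ is totally positive definite and $Q(y)$ and $Q(y_j^*)$ are at most $t_j$. So both differences vanish for large $N$.
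\end{proof}

\subsection{Pullback of a degenerate divisor}

The next proposition is the only improper pullback that we need. Put $\lambda_0=i_0^*\lambda$, which is the analogue of $\lambda$ on $M_0$.

\begin{proposition}\label{prop:adjunction}
Let $Z\subset M$ be a smooth divisor with Green function $\gr$, and let $y\in W$ be nonzero. Suppose that for every $g\in G_0(\A_f)$, the pullback of $Z$ to $\DD\times\{g\}$ agrees with $\DD(y)$ near $\DD_0$. Let $\phi$ be the function on $M_0(\C)$ obtained by restricting the smooth functions $\gr-\gr(y,1)$ to $\DD_0\times\{g\}$. Then
\[
i_0^*(Z,\gr)=\lambda_0+a(\phi).
\]
\end{proposition}

\begin{proof}
Let $\mathcal I=\co_M(-Z)$. Near $\DD_0\times\{g\}$, the map $\ell\mapsto[\ell,y]$ is an isomorphism from $L$ to the pullback of $\mathcal I$. As $G_0$ fixes $y$, these maps restrict to a holomorphic isomorphism $\iota:L_{M_0}\to i_0^*\mathcal I$ on $M_0(\C)$.

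We check that $\iota$ is defined over $F$. Since $Z$ is smooth and contains $i_0(M_0)$, differentiation gives an injection $i_0^*\mathcal I\to i_0^*\Omega^1_{M/F}$ over $F$. Its composite with $\iota$ is $\ell\mapsto[\nabla\ell,y]$. This composite is obtained by pulling back the $\co_M$-linear map
\[
\nabla:L_M\to(V_M/L_M)\otimes\Omega^1_{M/F}
\]
and pairing with the section $y$ of \eqref{splitting}, which is orthogonal to $L_{M_0}$. Hence it is algebraic and defined over $F$, and so is $\iota$.

The class $(Z,\gr)$ is that of $\co_M(Z)$ with the metric $-\log\|1\|^2=\gr$. Near $\DD_0$ the dual of $\ell\mapsto[\ell,y]$ sends $1$ to $s(y)$. Under this identification,
\[
-\log\big(\|\cdot\|^2/h\big)=\big(\gr-\gr(y,1)\big)+\big(E_1(2\pi h(y))+\log h(y)\big).
\]
On $\DD_0$ we have $h(y)=0$, so the right side restricts to $\phi-\log(2\pi e^\gamma)$. The claim follows from the definition of $\lambda_0$.
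\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:first}(2) we may assume that $T$ is nonsingular. By Lemmas \ref{lem:first}(3), \ref{lem:level}, and \ref{lem:small}, we may assume that incident tuples exist and all have the same $W$-component $y^*$. In particular $T$ is totally positive definite. After a change of basis,
\[
T-T(y^*)=\diag(S,0_{d-r})
\]
with $S$ totally positive definite of size $r\ge0$.

Shrinking the support of $\varphi$ creates no new incident tuples. A second application of the same three lemmas therefore lets us assume also that $\varphi=\one_\mu$, where $\mu$ has an incident tuple and satisfies (1) and (2) of Lemma \ref{lem:small}. We continue to write $M_0\to M$ for the varieties at the new level. By Lemma \ref{lem:first}(1) we may take $v$ to be the identity matrix, and we drop it from the notation.

From now on, sums run over vectors $x_j\in V$ with $Q(x_j)=t_j$, weighted by $\one_{\mu_j}$ as in \S\ref{ss:models}, and the weights are omitted. Put
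\[
\widehat Z_j=\hC_M(t_j,\one_{\mu_j})=\sum_{x_j}\big(\DD(x_j),\gr(x_j)\big).
\]
We will compute $i_0^*(\widehat Z_1\cdots\widehat Z_d)$ in two ways.

\medskip
\noindent\emph{The product on $M$.}
Fix a point $(z,g)$, and consider the vectors $x_j$ of nonzero weight with $z\in\DD(x_j)$. There is at most one for each $j$: by Lemma \ref{lem:small}(1) the difference of two of them is isotropic, hence zero. By the same lemma, the moment matrix of those that occur is a principal submatrix of $T$, so they are linearly independent.

Thus the divisors underlying the $\widehat Z_j$ are smooth and transverse, with intersection $Z(T,\varphi)$. By \eqref{decay}, the functions $\nu_j(u)=\sum\nu(x_j,u)$ satisfy \eqref{gaussian}. Apply Proposition \ref{prop:star} and multiply out the series. By Lemma \ref{lem:forms}(2), the resulting Green current is $\sum_x\gr(x)$, where $x=(x_1,\ldots,x_d)$. The tuples with $T(x)\ne T$ have $\DD(x)=\emptyset$, and so
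\begin{equation}\label{product M}
\widehat Z_1\cdots\widehat Z_d=\hC_M(T,\varphi)+a\Big(\sum_{T(x)\ne T}\gr(x)\Big).
\end{equation}

\medskip
\noindent\emph{The divisors on $M_0$.}
Let $g\in G_0(\A_f)$, and let $x_j$ be a vector of nonzero weight whose divisor meets $\DD_0$. By \eqref{nonempty} and Lemma \ref{lem:small}(2), its $W$-component is $y_j^*$. If $j\le r$, then $Q(x_j^0)=S_{jj}\ne0$. If $j>r$, then $Q(x_j^0)=0$, and so $x_j=y_j^*$. Conversely, for $j>r$ the vector $y_j^*$ has weight one for every $g$, because it is a component of an incident tuple and is fixed by $G_0(\A_f)$.

Define arithmetic divisors on $M_0$ by
\[
A_j=\sum_{x_j^0\ne0}\big(\DD_0(x_j^0),\gr(x_j^0)\big).
\]
For $j>r$ the underlying divisor is empty. By \S\ref{ss:chow}(3) and Proposition \ref{prop:adjunction},
\[
i_0^*\widehat Z_j=\begin{cases}A_j&\text{if }j\le r,\\ \lambda_0+A_j&\text{if }j>r.\end{cases}
\]
Therefore
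\begin{equation}\label{expand}
i_0^*(\widehat Z_1\cdots\widehat Z_d)=\sum_{\{1,\ldots,r\}\subset J\subset\{1,\ldots,d\}}\lambda_0^{d-|J|}\prod_{j\in J}A_j .
\end{equation}

\medskip
\noindent\emph{The product on $M_0$.}
At a point of $\DD_0$, each $A_j$ has at most one term whose divisor passes through the point. The $V_0$-components of the vectors indexing these terms have as moment matrix a principal submatrix of $T-T(y^*)$ with indices at most $r$, that is, of $S$. So the divisors of the $A_j$ are smooth and transverse, and Proposition \ref{prop:star} applies as before:
\begin{equation}\label{partial}
\prod_{j\in J}A_j=\sum_{x_J}\big(\DD_0(x_J^0),\gr(x_J^0)\big).
\end{equation}
The sum is over the tuples $x_J=(x_j)_{j\in J}$ with every $x_j^0\ne0$. For $J=\emptyset$ we read both sides as $1$.

Complete $x_J$ to a $d$-tuple $x$ by putting $x_j=y_j^*$ for $j\notin J$. As $J$ varies, this lists every $d$-tuple of nonzero weight exactly once, with $J=\{j:x_j^0\ne0\}$. We separate the tuples into two kinds.

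The incident tuples are those of the form $(x',0)+y^*$ with $x'\in V_0^r$ and $T(x')=S$. They have $J=\{1,\ldots,r\}$, and by \eqref{singular} their contribution to \eqref{expand} is
\[
\hC_{M_0}\big(S,(\varphi_{y^*})_S\big)\cdot\lambda_0^{d-r}=\hC_{M_0}(T-T(y^*),\varphi_{y^*}).
\]

Every other tuple has $\DD_0(x_J^0)=\DD(x)\cap\DD_0=\emptyset$, by Lemma \ref{lem:small}(1) and \eqref{nonempty}. These tuples contribute $a$ of the sum of the smooth forms $\gr(x_J^0)\wedge\Omega^{d-|J|}$. By Lemma \ref{lem:forms}(1), and (4) applied $d-|J|$ times, we may replace each such form by $\gr(x^0)$. Hence
\begin{equation}\label{product M0}
i_0^*(\widehat Z_1\cdots\widehat Z_d)=\hC_{M_0}(T-T(y^*),\varphi_{y^*})+a\Big(\sum_{x\text{ not incident}}\gr(x^0)\Big).
\end{equation}

\medskip
\noindent\emph{Comparison.}
Pull back \eqref{product M} to $M_0$ and compare it with \eqref{product M0}. The terms with $T(x)\ne T$ cancel, leaving
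\[
i_0^*\hC_M(T,\varphi)=\hC_{M_0}(T-T(y^*),\varphi_{y^*})+a\Big(\sum_{T(x)=T,\ T(x^0)\not\ge0}\gr(x^0)\Big).
\]
The last term is \eqref{tail}. The terms of \eqref{main} with $y\ne y^*$ and $T-T(y)\ge0$ vanish, because no incident tuple has such a $W$-component. This proves \eqref{main}. \qed

\end{document}
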